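# The exact price of error detection in erasure and list decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Moulin showed that a fixed constraint on the undetected error probability does not affect the second-order coding rate. We determine how the optimal code size depends on this constraint. For every discrete memoryless channel with positive transition probabilities and positive capacity, and for many channels with zeros, requiring undetected error at most $\eta$ costs $\log(1/\eta)+O(1+(\log\eta)^2/n)$ nats at fixed total error, for every list size. The converse holds for all codes. It shows that the tradeoffs of Hayashi and Tan are optimal, and that the optimal decision-feedback exponent has slope exactly $-1$ at capacity. For a generic class of binary-input symmetric channels, with $\eta\to0$ and $\log(1/\eta)=o(\sqrt n)$, we determine the optimal code size up to a factor $1+o(1)$.

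## 1. Introduction

### 1.1 Setting

Logarithms are natural, and $\varphi,\Phi$ are the standard normal density and distribution function. Let $W:\mathcal X\to\mathcal Y$ be a discrete memoryless channel with capacity $C$ in which every output is reachable. Let $Q>0$ be its capacity-achieving output distribution. For an input distribution $P$ put
$$D(P)=\sum_aP(a)\,D(W(\cdot|a)\|Q)\le C,\qquad V(P)=\sum_aP(a)\operatorname{Var}_{W(\cdot|a)}\log\frac{W(Y|a)}{Q(Y)}.$$
The capacity-achieving inputs form the polytope $\Pi=\{P:PW=Q,\ D(P)=C\}$. Let $V_\varepsilon$ be $V_{\min}=\min_\Pi V$ if $\varepsilon<1/2$, and $\max_\Pi V$ otherwise. Throughout,
$$z=\Phi^{-1}(\varepsilon).$$

A code has codewords $x_1,\dots,x_M\in\mathcal X^n$, not necessarily distinct, and a decoder that outputs a list $\mathcal L(y)$ of at most $L$ messages. The empty list is an erasure. When $m$ is sent, the *total error* event is $m\notin\mathcal L(Y)$. The *undetected error* event is $m\notin\mathcal L(Y)\ne\emptyset$.

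Let $M^*(n,L,\varepsilon,\eta)$ be the largest $M$ for which these events can have probabilities at most $\varepsilon$ and $\eta$, respectively. Erasure decoding is the case $L=1$, and list decoding is the case $\eta=1$.

### 1.2 Previous results

**Fixed error probabilities.** For channels with $V_\varepsilon>0$, Tan and Moulin [1] proved
$$\log M^*(n,1,\varepsilon,\eta)=nC+\sqrt{nV_\varepsilon}\,z+o(\sqrt n)$$
for fixed or sufficiently slowly vanishing $\eta$. For $L=n^\alpha$ and $\eta=1$ they placed the coefficient of $\log n$ in $[\alpha,\alpha+\frac12]$. For ordinary decoding on nonsingular channels the third-order term is $\frac12\log n$ [4, 5, 6]. Moulin [7] bounded the constant term to within a few nats.

**Subexponential undetected error.** Hayashi and Tan [2] showed that an extra backoff of $bn^{1-t}$ nats, where $0<t\le\frac12$, suffices for $\eta\approx\exp(-bn^{1-t})$. Their converse concerns only the average over the uniform random-coding ensemble, on additive channels with positive transition probabilities.

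**Exponents.** Let $E_f(R)$ be the best undetected-error exponent of rate-$R$ erasure codes with vanishing total error. Forney [3] proved a lower bound on $E_f$ with slope $-1$ at $R=C$. Exact random-coding exponents are in [8]. The upper bounds I know of near capacity are those that remain valid with full feedback [9, 10], namely
$$E_f(R)\le \frac{C_1}{C}(C-R),\qquad C_1=\max_{a,a'}D(W(\cdot|a)\|W(\cdot|a')).$$
For the binary symmetric channel with crossover probability $0.11$, $C_1/C\approx4.7$.

The recent finite-blocklength bounds on this tradeoff in [11, 12] are achievability bounds. To my knowledge, no converse for arbitrary codes has matched the achievable dependence on $\eta$, even for the binary symmetric channel.

### 1.3 New results

Put two outputs in the same *class* if they are reachable from the same set of inputs. Let $\overline W$ be the channel that reports only the class of the output. We assume
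$$C(\overline W)<C(W).\tag{H}$$
This holds whenever all transition probabilities are positive and $C>0$, since there is then only one class.

**Theorem 1.** *Assume (H). There is a constant $K=K(W)$ such that, for all $n,L\ge1$, $\varepsilon\in(0,1)$ and $\eta\in(0,1]$,*
$$\log M^*(n,L,\varepsilon,\eta)=nC+\sqrt{nV_\varepsilon}\,z+\tfrac12\log n+\log L+\log\eta+\mathcal R,$$
*where*
$$-K(1+z^2)\le\mathcal R\le K\Big(1+z^2+\frac{(\log\eta)^2}{n}\Big).$$
*Each error probability may be either averaged or maximized over messages.*

The new part is the upper bound. The lower bound is a refinement of standard random coding.

**Corollary.** *Assume (H).*

1. *For fixed $\varepsilon$ and $b>0$,*
$$\log M^*(n,1,\varepsilon,e^{-b\sqrt n})=nC+\sqrt n\,\big(\sqrt{V_\varepsilon}\,z-b\big)+\tfrac12\log n+O(1).$$
2. *Let $0<t<\frac12$ and $a>b>0$. Among all erasure codes with $\log M\ge nC-an^{1-t}$ and undetected error at most $\exp(-bn^{1-t})$, the least total error is*
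$$\exp\Big(-(1+o(1))\frac{(a-b)^2}{2V_{\min}}\,n^{1-2t}\Big).$$
3. *As $R\uparrow C$, $\;E_f(R)=C-R+O((C-R)^2)$.*

*Proof.* Part 1 is immediate.

For part 2, take $z=-un^{1/2-t}$ with $u>0$. Theorem 1 gives $\log M^*=nC-(b+u\sqrt{V_{\min}}+o(1))n^{1-t}$. Let $u$ approach $(a-b)/\sqrt{V_{\min}}$ from both sides.

For part 3, put $\Delta=C-R$. Taking $\varepsilon=1/n$ gives $E_f(R)\ge\Delta$. Taking $\varepsilon=\frac12$ gives $E-KE^2\le\Delta$ for every $E\in[0,E_f(R))$. This inequality fails at $E=\Delta+4K\Delta^2$ when $0<\Delta<1/(4K)$. ∎

Theorem 1 also shows that the list coefficient left open in [1] is $\alpha+\frac12$ under (H). That special case is easy, because the missing lower bound comes from repeating codewords.

Our second theorem gives the constant term. Consider a binary-input channel that draws a state $s$ from a finite set with probability $\pi_s>0$, flips the input with probability $p_s\in(0,\frac12)$, and outputs the state together with the resulting bit. Put $\ell_s=\log\frac{1-p_s}{p_s}$. The single-letter information density is
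$$I=\log(2(1-p_s))-\ell_s\mathbf 1\{\text{flip}\}.$$
Let $V$ and $m_3$ be its variance and third central moment, and let $\kappa=\mathbb E\operatorname{Var}(I\mid s)/V$.

**Theorem 2.** *Suppose that $\ell_1/\ell_2$ is irrational. Fix $\varepsilon\in(0,1)$, and let $\eta=\eta_n\to0$ with $\log(1/\eta)=o(\sqrt n)$. For average error probabilities,*
$$\begin{aligned}\log M^*(n,1,\varepsilon,\eta)={}&nC+\sqrt{nV}\,z+\tfrac12\log(2\pi nV)+\log\eta+\frac{z^2}2+\frac{m_3(z^2-1)}{6V}\\&-\mathbb E\log\Phi\big(\sqrt\kappa\,z+\sqrt{1-\kappa}\,G\big)+o(1),\end{aligned}$$
*where $G$ is standard normal.*

### 1.4 Method

Resampling a random set of output coordinates is an average of orthogonal projections. It therefore returns a point of the union of the decoding regions to that union with probability at least the measure of the union. After about $\log(1/\eta)$ resampling steps, a return to the *same* region is unlikely. The remaining returns can be charged to undetected errors.

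This use of positivity is in the spirit of the spectral proofs of the linear programming bound [14]. The penalty for codewords whose output distribution is far from $Q$ adapts an idea of Tomamichel and Tan [6].

**Notation.** The letters $c,K$ denote positive constants that depend only on $W$, unless stated otherwise, and may change between occurrences. The type of $x$ is $P_x$. We write
$$\lambda_x(y)=e^{\imath(x,y)}=\frac{W^n(y|x)}{Q^n(y)},\qquad \xi(x,y)=\frac1{\sqrt n}\sum_{a,b}\big|N(a,b)-nP_x(a)W(b|a)\big|,$$
where $N(a,b)$ counts the positions with $(x_i,y_i)=(a,b)$. We abbreviate $\lambda_{x_m}$ to $\lambda_m$.

## 2. Two Gaussian lemmas

We use the Komlós–Major–Tusnády quantile inequality [15]. Let $B\sim\mathrm{Bin}(r,p)$, with $r\ge1$ and $0<p<1$, be realized as a nondecreasing function of a standard normal $Z$. Then, with constants depending only on $p$,
$$\big|B-rp-\sqrt{rp(1-p)}\,Z\big|\le K\big(1+(B-rp)^2/r\big)\quad\text{whenever }|B-rp|\le cr.\tag{1}$$

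**Lemma 1.** *For every $x\in\mathcal X^n$, the output $Y\sim W^n(\cdot|x)$ can be coupled with a standard normal vector $G\in\mathbb R^{|\mathcal X||\mathcal Y|}$ so that*
$$\xi(x,Y)^2\le K(1+|G|^2),\qquad\big|\imath(x,Y)-nD(P_x)-\sqrt{nV(P_x)}\,G_1\big|\le K(1+|G|^2).$$

*Proof.* In the binomial coupling, Hoeffding's inequality gives $\Phi(-|Z|)\le e^{-2(B-rp)^2/r}$. Hence $(B-rp)^2\le Kr(1+Z^2)$. It follows that the left side of (1) is always at most $K(1+Z^2)$: either (1) applies, or $r\le K(1+Z^2)$ and the bound is trivial.

Suppose an input letter occurs $r\ge1$ times in $x$. Generate its output counts successively as conditional binomials, using independent normals collected in a vector $\mathbf Z$. By induction, each count differs from its mean by $O(\sqrt r(1+|\mathbf Z|))$, and equals
$$\text{its mean}+\sqrt r\cdot(\text{a fixed linear form in }\mathbf Z)+O(1+|\mathbf Z|^2).$$
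For the inductive step, the number $r'$ of remaining trials has mean at least $cr$, so $|\sqrt{r'}-\sqrt{\mathbb Er'}|=O(1+|\mathbf Z|)$.

Letting $r\to\infty$ shows that the linear forms have the multinomial covariance. Use independent normals for different input letters. Then $\imath-nD(P_x)$ is a linear form of variance $nV(P_x)$, up to the stated error. Rotating the normal vector finishes the proof. ∎

**Lemma 2.** *Let $G$ be standard normal in $\mathbb R^d$. There are $c,K$ depending only on $d$ such that, if $a>0$ and $a(1+|z|)\le c$, then*
$$\mathbb P\big[G_1+a(1+|G|^2)\le z+Ka(1+z^2)\big]\ge\Phi(z)+a\varphi(z),$$
$$\mathbb P\big[G_1-a(1+|G|^2)\le z-Ka(1+z^2)\big]\le\Phi(z)-a\varphi(z).$$

*Proof.* Put $R=1+G_2^2+\dots+G_d^2$, $\;k=\mathbb E[Re^{R/4}]<\infty$ and $v=z+(8k+4)a$.

The function $g+ag^2$ has slope at least $\frac12$ on $g\ge-1/(4a)$. So $-1/(4a)\le G_1\le v-2aR$ implies
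$$G_1+a(1+|G|^2)\le v+av^2\le z+Ka(1+z^2).$$

For small $c$, we have $2a|v|\le\frac14$ and $\Phi(-1/(4a))\le a\varphi(z)$, and $\varphi$ is within a factor $2$ of $\varphi(z)$ on $[z,v]$. Also $\Phi(v)-\Phi(v-s)\le s\varphi(v)e^{|v|s}$ for $s\ge0$. The first probability is therefore at least
$$\mathbb E\,\Phi(v-2aR)-a\varphi(z)\ge\Phi(z)+a\varphi(z)\big[(4k+2)-4k-1\big].$$
The second inequality follows by replacing $(G,z)$ with $(-G,-z)$ and taking complements. ∎

## 3. The key converse estimate

Assume (H) in Sections 3 and 4, and put $\beta=\log(1/\eta)$.

### 3.1 Resampling

For $S\subseteq\{1,\dots,n\}$, let $E_S$ be the Markov operator that independently resamples each $y_i$, $i\in S$, from $Q$ conditioned on the class of $y_i$. It is a conditional expectation, hence an orthogonal projection on $L^2(Q^n)$. Moreover $E_SE_{S'}=E_{S\cup S'}$. Set
$$T=\frac1n\sum_{i=1}^nE_{\{i\}}.$$
Then $T^t$ is an average of projections $E_S$ with $|S|\le t$. A step of $T$ does not change whether $\lambda_x(y)>0$, and it changes $\xi$ by at most $2/\sqrt n$.

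Resampling $b$ to $b'$ at a position with input $a$, where $W(b|a)>0$, multiplies $\lambda_x$ by
$$r=\frac{W(b'|a)/Q(b')}{W(b|a)/Q(b)}\in[1/K,K].$$
If $(a,b)\sim P\times W$, summing over each class gives $\mathbb Er=1$. Let $v(P)=\mathbb E(r-1)^2$, which is linear in $P$.

If $v(P)=0$, then $W(\cdot|a)/Q$ is constant on each class for every $a\in\operatorname{supp}P$. For $P\in\Pi$ this would give $I(P,\overline W)=C$, contrary to (H). Hence
$$v_0:=\tfrac12\min_\Pi v>0.$$
Since $V(P)=0$ implies $v(P)=0$, we also have $V_{\min}>0$. Call $x$ *regular* if $v(P_x)\ge v_0$.

**Lemma 3.** *There are $c_1>0$ and $\rho\in(0,1)$ with the following property. Let $x$ be regular, and let $k$, $j\ge0$, $t_1\ge1$ be integers with $j+1+4t_1/\sqrt n\le c_1\sqrt n$. Let*
$$\mathcal A\subseteq\{y:\ k\le\imath(x,y)<k+1,\ \xi(x,y)<j+1\},\qquad g=e^{-k}\lambda_x .$$
*Then, pointwise on $\mathcal Y^n$,*
$$T^t\mathbf 1_{\mathcal A}\le\rho^t\sqrt g\quad(0\le t\le t_1),\tag{2}$$
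$$\sum_{t<t_1}T^t\mathbf 1_{\mathcal A}\le Ke^{K(j^2+t_1^2/n)}\,g.\tag{3}$$

*Proof.* From a point with $g>0$ and $\xi\le c_1\sqrt n$, one step multiplies $g$ by a factor $r$ satisfying
$$\mathbb Er=1+O(\xi/\sqrt n),\qquad\mathbb E(r-1)^2\ge v_0/2,$$
provided $c_1$ is small. On $[1/K,K]$ we have $\sqrt r\le1+\frac12(r-1)-c(r-1)^2$. We also have the identity
$$\frac{gr}{1+gr}-\frac g{1+g}=\frac{g(r-1)}{(1+g)^2}-\frac{g^2(r-1)^2}{(1+g)^2(1+gr)}.$$
Put $h=g/(1+g)$, and recall that $1\le g<e$ on $\mathcal A$. For small $c_1$ there is thus a $\rho<1$ such that, at all these points,
$$T\sqrt g\le\rho\sqrt g,\qquad Th\le(1+K\xi/\sqrt n)\,h-c\mathbf 1_{\mathcal A}.\tag{4}$$

If the chain cannot reach $\mathcal A$ from $y$ within $t_1$ steps, both claims are trivial at $y$. Otherwise, every point it can visit in those steps has $g>0$ and $\xi\le j+1+4t_1/\sqrt n$, so (4) applies along the whole path.

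Iterating the first inequality of (4) gives (2), because $\mathbf 1_{\mathcal A}\le\sqrt g$.

Put $\delta=K(j+1+4t_1/\sqrt n)/\sqrt n$. Telescoping the second inequality of (4) gives
$$c\sum_{t<t_1}(1+\delta)^{-t-1}T^t\mathbf 1_{\mathcal A}(y)\le h(y)\le g(y).$$
Since $\delta t_1\le K(1+j^2+t_1^2/n)$, this proves (3). ∎

### 3.2 Correct decoding at low information density is rare

Put $d(x)=\sqrt n\,\|P_xW-Q\|_1$. Let $\Delta(x)=0$ for regular $x$, and $\Delta(x)=\log(\sqrt n/\eta)$ otherwise. For a constant $K_1$ chosen below, define
$$J(x,y)=\imath(x,y)+K_1\xi(x,y)^2-\tfrac18d(x)^2+\Delta(x).$$

**Proposition 4.** *Let $n\ge K$ and $\beta\le cn$. Consider any code with $M$ messages, list size at most $L$, and average undetected error at most $\eta$. For a uniform message $m$ and every real $\gamma$,*
$$\mathbb P\big[m\in\mathcal L(Y),\ J(x_m,Y)\le\gamma\big]\le Ke^{K\beta^2/n}\Big(\frac{L\eta e^\gamma}{M\sqrt n}\Big)^{1/2}.$$

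*Proof.* Let $t_0=\lceil\beta/\log(1/\rho)\rceil$ and $t_1=t_0+\lceil\sqrt n\rceil$. Then $\rho^{t_0}\le\eta$ and $t_1^2/n\le K(1+\beta^2/n)$.

Partition the pairs $(m,y)$ with $m\in\mathcal L(y)$ and $\lambda_m(y)>0$ into strata, according to
$$i=\lfloor d(x_m)\rfloor,\qquad j=\lfloor\xi(x_m,y)\rfloor,\qquad k=\lfloor\imath(x_m,y)\rfloor,$$
and according to whether $x_m$ is regular. Fix a stratum. Let $p$ be its probability and $\Delta$ its value of $\Delta(x_m)$. We claim that, for a constant $K_2$ not depending on $K_1$,
$$p^2\le K\exp\Big(K_2j^2+\frac{K\beta^2}n-\frac{i^2}4\Big)\frac{L\eta e^{k+\Delta}}{M\sqrt n}.\tag{5}$$

Let $\mathcal A_m$ be the set of $y$ for which $(m,y)$ lies in the stratum. Put $F=\sum_m\mathbf 1_{\mathcal A_m}$, $\;\bar F=\mathbb E_{Q^n}F$ and $g_m=e^{-k}\lambda_m$. Then
$$0\le F\le L,\qquad\bar F\le Me^{-k},\qquad p\le e^{k+1}\bar F/M.\tag{6}$$

*Positivity.* Every $y$ within Hamming distance $t_1$ of the support of $F$ satisfies $\sqrt n\|P_y-Q\|_1\ge i-u$, where $u=j+1+2t_1/\sqrt n$. By Hoeffding's inequality and a union bound over subsets of $\mathcal Y$, these points have $Q^n$-measure at most
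$$2^{|\mathcal Y|}e^{-(i-u)_+^2/2}\le q:=2^{|\mathcal Y|}e^{-i^2/4+u^2/2}.$$
For $|S|\le t_1$, the function $E_SF$ is supported on these points and has mean $\bar F$. By Cauchy–Schwarz, $\langle F,E_SF\rangle=\|E_SF\|_2^2\ge\bar F^2/q$. Therefore
$$\frac{\sqrt n\,\bar F^2}{q}\le\sum_{t=t_0}^{t_1-1}\langle F,T^tF\rangle=\sum_{y,m}Q^n(y)F(y)\sum_{t=t_0}^{t_1-1}T^t\mathbf 1_{\mathcal A_m}(y).\tag{7}$$

Suppose first that the stratum is regular and $j\le c_1\sqrt n/2$. The assumptions on $n$ and $\beta$ then allow us to apply Lemma 3 to each nonempty $\mathcal A_m$. We split the right side of (7) into two parts.

*Terms with $m\notin\mathcal L(y)$.* If $F(y)>0$, the list $\mathcal L(y)$ is nonempty, so these terms correspond to undetected errors. By (3) they sum to at most
$$Ke^{K(j^2+\beta^2/n)}Le^{-k}\sum_mW^n\big(m\notin\mathcal L(Y)\ne\emptyset\mid x_m\big)\le Ke^{K(j^2+\beta^2/n)}LM\eta e^{-k}.$$

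*Terms with $m\in\mathcal L(y)$.* Use (2), followed by Cauchy–Schwarz over the pairs $(y,m)$ with $m\in\mathcal L(y)$. These terms sum to at most
$$\frac{\rho^{t_0}}{1-\rho}\big(L\,\mathbb E_{Q^n}F^2\big)^{1/2}\Big(\sum_m\mathbb E_{Q^n}g_m\Big)^{1/2}\le K\eta\,(L^2\bar F)^{1/2}(Me^{-k})^{1/2}\le KLM\eta e^{-k}.$$

Inserting both bounds in (7), and using (6), proves (5) for these strata.

*The remaining strata.* In every stratum $\bar F\le Lq$, so $p^2\le p\le e^{k+1}Lq/M$. For irregular strata this gives (5), by the definition of $\Delta$. For $j>c_1\sqrt n/2$ it also gives (5), because then $\sqrt n/\eta\le e^{Kj^2}$.

*Summation.* Choose $K_1=K_2+1$. A stratum that meets $\{J\le\gamma\}$ has
$$k+\Delta\le\gamma-K_1j^2+(i+1)^2/8.$$
Take square roots in (5) and sum the geometric series in $k$. The result is the asserted bound multiplied by
$$\sum_{i,j\ge0}\exp\Big(-\frac{j^2}2-\frac{i^2}8+\frac{(i+1)^2}{16}\Big),$$
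which is a finite constant. ∎

## 4. Proof of Theorem 1

We always have
$$L\le M^*\le L|\mathcal Y|^n/(1-\varepsilon).$$
The lower bound comes from listing all messages. The upper bound follows from $(1-\varepsilon)M\le\sum_y\sum_{m\in\mathcal L(y)}W^n(y|x_m)$.

Fix a small $c_0>0$. These trivial bounds imply the lower bound of the theorem when $1+z^2>c_0n$. They imply the upper bound when $1+z^2+\beta^2/n>c_0n$, because $\beta\le n+\beta^2/n$ and $-\log(1-\varepsilon)\le K(1+z^2)$. In each direction we may therefore assume the opposite inequality.

### 4.1 Converse

It suffices to treat average error probabilities. Fix any $x$ and write $P=P_x$. Let $P^*\in\Pi$ be nearest to $P$, and put $\delta=\|P-P^*\|_1$.

Hoffman's theorem [16] says that the distance to a nonempty polyhedron is at most a constant times the total violation of its defining linear constraints. Thus $\delta\le K(\|PW-Q\|_1+C-D(P))$, and so
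$$n(C-D(P))+\tfrac18d(x)^2\ge cn\delta^2.$$
If $x$ is irregular, $\delta$ is bounded below by a positive constant. For small $c_0$, the term $\Delta(x)$ is therefore always at most half of the right side above. Also $|\sqrt{V(P)}-\sqrt{V(P^*)}|\le K\delta$, since $V_{\min}>0$.

Lemma 1 now gives
$$\begin{aligned}J(x,Y)&\le nC+\sqrt{nV(P^*)}\,G_1+K(1+|G|^2)+K\delta\sqrt n\,|G_1|-\tfrac c2n\delta^2\\&\le nC+\sqrt{nV(P^*)}\,G_1+K_3(1+|G|^2).\end{aligned}$$
Apply Lemma 2 with $a=K_3/\sqrt{nV(P^*)}$, and note that $\sqrt{V(P^*)}\,z\le\sqrt{V_\varepsilon}\,z$. For $\gamma=nC+\sqrt{nV_\varepsilon}\,z+K(1+z^2)$ and every $x$, we obtain
$$\mathbb P[J(x,Y)\le\gamma]\ge\varepsilon+c\varphi(z)/\sqrt n.$$
The total error is at most $\varepsilon$, so Proposition 4 yields
$$\frac{c\varphi(z)}{\sqrt n}\le Ke^{K\beta^2/n}\Big(\frac{L\eta e^\gamma}{M\sqrt n}\Big)^{1/2}.$$
Hence $M\le Ke^{K\beta^2/n}L\eta\sqrt n\,e^\gamma/\varphi(z)^2$, which is the required upper bound.

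### 4.2 Achievability

It suffices to treat maximal error probabilities and $L=1$. Indeed, assigning $L$ messages to each codeword, and listing all of them, preserves both error probabilities.

We use a standard estimate (cf. [4, Lemma 47]). Let $U$ be a sum of independent uniformly bounded variables with total variance at least $cn$. By the Berry–Esseen theorem, each unit interval has probability at most $K/\sqrt n$. Hence, for every $u$,
$$\mathbb E\big[e^{-U}\mathbf 1\{U\ge u\}\big]\le Ke^{-u}/\sqrt n.\tag{8}$$

Choose $P\in\Pi$ with $V(P)=V_\varepsilon$. Let $(X,Y)\sim(P\times W)^n$, and let $X'\sim P^n$ be independent of them. A change of measure gives
$$\mathbb P[\imath(X',y)\ge u]=\mathbb E\big[e^{-\imath(X,y)}\mathbf 1\{\imath(X,y)\ge u\}\mid Y=y\big]\le e^{-u}.$$

There is an output $b^*$ for which $W(b^*|\cdot)$ takes two distinct positive values on $\operatorname{supp}P$. Otherwise every positive ratio $W(b|a)/Q(b)$ with $a\in\operatorname{supp}P$ would equal $1/P\{a':W(b|a')>0\}$, and $v(P)$ would vanish.

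If $y$ contains $b^*$ at least $nQ(b^*)/2$ times, (8) improves the bound $e^{-u}$ to $Ke^{-u}/\sqrt n$. The remaining $y$ have total probability at most $e^{-cn}$. Applying (8) once more, we get, for every $\gamma$,
$$\mathbb P[\imath(X',Y)>\gamma]\le\frac{Ke^{-\gamma}}{\sqrt n},\qquad\mathbb P[\imath(X',Y)\ge\imath(X,Y)>\gamma]\le\frac{Ke^{-\gamma}}n.\tag{9}$$

Draw $M_0$ codewords independently from $P^n$. Decode to a message if its information density exceeds $\gamma$ and strictly exceeds those of all other messages. Otherwise erase. For a given codebook and sent message $m$, define:

- $u_m$, the probability that another codeword has density greater than $\gamma$;
- $w_m$, the probability that $\imath(x_m,Y)>\gamma$ and another codeword has density at least $\imath(x_m,Y)$.

By (9) and Markov's inequality, each of the conditions
$$u_m\le KM_0e^{-\gamma}/\sqrt n,\qquad w_m\le KM_0e^{-\gamma}/n,\qquad\|P_{x_m}-P\|_1\le K/\sqrt n$$
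fails with probability at most $\frac14$. So some codebook has at least $M_0/4$ messages satisfying all three. Keep only these, and erase whenever the decoder would output a discarded message.

A retained codeword has $D(P_{x_m})=C$, because it uses only letters of $\operatorname{supp}P$. It also has $\sqrt{nV(P_{x_m})}=\sqrt{nV_\varepsilon}+O(1)$. By Lemmas 1 and 2, the choice $\gamma=nC+\sqrt{nV_\varepsilon}\,z-K(1+z^2)$ gives
$$\mathbb P[\imath(x_m,Y)\le\gamma]\le\varepsilon-c\varphi(z)/\sqrt n.$$

Take $M_0=\lfloor c'\eta\varphi(z)\sqrt n\,e^\gamma\rfloor$ with $c'$ small. Each retained message then has undetected error at most $u_m\le\eta$. Its total error is at most $\mathbb P[\imath(x_m,Y)\le\gamma]+w_m\le\varepsilon$. Thus $M^*\ge\max(1,M_0/4)$, which is the required lower bound. ∎

## 5. Proof of Theorem 2

In this section constants may also depend on $\varepsilon$ and on the fixed parameters $A,\delta$ introduced below. *Negligible* means $O(e^{-c\log^2n})$. We write $\imath$ for the information density of the transmitted codeword. Its law does not depend on the codeword.

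### 5.1 Preliminaries

Put
$$\gamma=nC+\sqrt{nV}\,z+\frac{m_3(z^2-1)}{6V},\qquad f=\frac{\varphi(z)}{\sqrt{nV}},$$
$$\zeta_*=\sqrt\kappa\,z+\sqrt{1-\kappa}\,G,\qquad c_*=\mathbb E\log\Phi(\zeta_*).$$
The theorem asserts that $M^*=(1+o(1))\,\eta e^{\gamma-c_*}/f$.

Since $I$ is nonlattice, the Edgeworth expansion [17, XVI.4] gives, uniformly in $u$,
$$\mathbb P[\imath\le nC+\sqrt{nV}u]=\Phi(u)+\frac{m_3(1-u^2)\varphi(u)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).$$
Hence both $\mathbb P[\imath\le\gamma]$ and $\mathbb P[\imath<\gamma]$ equal $\varepsilon+o(f)$.

Given the state sequence, let $n_s$ be the number of positions in state $s$. Let $\mu,\sigma^2$ be the conditional mean and variance of $\imath$, and put $\zeta=(\gamma-\mu)/\sigma$. Call the state sequence *good* if $|\zeta|\le\log n$ and $|n_s-n\pi_s|\le n^{2/3}$ for all $s$. Bad sequences have negligible probability.

On good sequences $\sigma^2\sim n\kappa V$. The variable $\zeta$ converges in law to $N(z/\sqrt\kappa,(1-\kappa)/\kappa)$. Multiplying the two Gaussian densities shows that, for continuous $g$ with $g\varphi$ bounded,
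$$\mathbb E\big[\mathbf 1_{\rm good}\,g(\zeta)\varphi(\zeta)/\sigma\big]=f\,\big(\mathbb Eg(\zeta_*)+o(1)\big).\tag{10}$$

We also need a local limit theorem of Stone's type [18].

**Lemma 5.** *Let $U=\mathrm{const}-\sum_s\ell_sB_s$, where the $B_s\sim\mathrm{Bin}(r_s,p_s)$ are independent and the ratios $r_s/r_{s'}$ are bounded. Fix $\delta>0$. As $v=\operatorname{Var}U\to\infty$, uniformly for $|u-\mathbb EU|\le v^{0.6}$,*
$$\mathbb P\big[U\in[u,u+\delta)\big]=(1+o(1))\frac\delta{\sqrt v}\,\varphi\Big(\frac{u-\mathbb EU}{\sqrt v}\Big).$$

*Proof.* Tilt the law of $U$ exponentially so that its mean is $u$. The tilt parameter is $O(v^{-0.4})$, and the tilted law has the same form with parameters $p_s+o(1)$. The original probability is the tilted one multiplied by $\exp(-(u-\mathbb EU)^2/(2v)+O(v^{-0.2}))$.

The tilted characteristic function has modulus at most $\exp(-cv\sum_s(1-\cos\omega\ell_s))$. Since $\ell_1/\ell_2$ is irrational, on each bounded range of $\omega$ this is at most $e^{-c'v\omega^2}$ for some $c'>0$. Fourier inversion and dominated convergence therefore give
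$$\sqrt{2\pi v}\;\mathbb E_{\rm tilt}\,g(U-u)\to\int g$$
for every continuous integrable $g$ with compactly supported Fourier transform. The indicator of an interval lies between two such functions with arbitrarily close integrals [19]. ∎

### 5.2 Achievability

Fix $\delta>0$. Draw $M=\lfloor\eta e^{\gamma-c_*-3\delta}/f\rfloor$ independent uniform codewords. Use the decoder of Section 4.2 with the state-dependent threshold
$$t=\gamma+\log\Phi(\zeta)-c_*-\delta$$
on good state sequences, and $t=\infty$ on bad ones.

On good sequences $t-\gamma=O(\log^2n)$. Lemma 5, applied with arbitrarily short intervals, gives uniformly
$$\mathbb P[\imath\le t\mid\text{states}]-\mathbb P[\imath\le\gamma\mid\text{states}]=\frac{\varphi(\zeta)}\sigma\big(t-\gamma+o(1)(1+\zeta^2)\big),$$
$$\mathbb P[\imath\le t\mid\text{states}]\sim\Phi(\zeta),\qquad\mathbb E[e^{-\imath}\mathbf 1\{\imath>t\}\mid\text{states}]\sim e^{-t}\varphi(\zeta)/\sigma.$$
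Here the tails outside the range of Lemma 5 are controlled by Hoeffding's inequality. By symmetry, the last expectation is the probability, given the output, that an independent uniform codeword exceeds the threshold.

By (10), every codebook has $\mathbb P[\imath\le t]=\varepsilon-\delta f+o(f)$.

By (8), the ensemble probability that $\imath>t$ and another codeword has density at least $\imath$ is at most
$$KMn^{-1}e^{-\gamma}\,\mathbb E[\varphi(\zeta)/\Phi(\zeta)]=O(\eta/\sqrt n)=o(f).\tag{11}$$
We used $\varphi(\zeta)/\Phi(\zeta)\le K(1+|\zeta|)$ and $\mathbb E|\zeta|=O(1)$.

The ensemble probability of undetected error is at most (11) plus
$$(1+o(1))\,M\,\mathbb E\big[\mathbf 1_{\rm good}\Phi(\zeta)e^{-t}\varphi(\zeta)/\sigma\big]=(e^{-2\delta}+o(1))\,\eta.$$

By Markov's inequality, for large $n$ some codebook has undetected error at most $\eta$ and gives the event in (11) probability at most $\delta f/2$. Its total error is at most $\varepsilon$. Letting $\delta\downarrow0$ proves the lower bound.

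### 5.3 Converse

Take an optimal code, so that $M\ge c\eta\sqrt n\,e^\gamma$ by Section 5.2. Fix $A>1$ and $\delta\in(0,\frac13)$, and put
$$w=\delta\lceil n^{1/8}/\delta\rceil,\qquad\psi(\zeta)=\int_{1/A}^A\varphi(\zeta-a)\,da,\qquad c_A=\mathbb E\log\psi(\zeta_*),\qquad\theta=\gamma-c_A.$$
Let $\mathcal S$ be the event $\imath\in[\gamma-w,\gamma+w)$.

**Step 1: reduction to $\mathcal S$.** For the sent message $m$, let
$$Z=\frac1M\sum_{m'\ne m}\lambda_{m'}(Y).$$
Exchanging the roles of the sent and decoded messages shows that the undetected error equals $M\,\mathbb E[\mathbf 1_{\rm correct}Ze^{-\imath}]$. As in Forney's derivation of the optimal decoder [3], it follows that
$$1-\varepsilon-e^\theta\eta/M\le\mathbb E\big[\mathbf 1_{\rm correct}(1-Ze^{\theta-\imath})\big].$$

By symmetry $v(P)$ is constant, so all codewords are regular and $J\le\imath+K_1\xi^2$. The event $K_1\xi^2>w/2$ has negligible probability. Proposition 4, at level $\gamma-w/2$, then shows that correct decoding with $\imath<\gamma-w$ has negligible probability.

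Subtracting $\mathbb P[\imath\ge\gamma]=1-\varepsilon+o(f)$ gives
$$-e^\theta\eta/M\le\mathbb E\Big[\mathbf 1_{\mathcal S}\big((1-Ze^{\theta-\imath})_+-\mathbf 1\{\imath\ge\gamma\}\big)\Big]+o(f).\tag{12}$$

In Steps 2 and 3 we condition on a good state sequence, and all estimates are uniform in it. Outputs are then points of $\{0,1\}^n$, with the uniform reference measure. From now on $E_S$ resamples only the *bits* in $S$, uniformly, and leaves the states fixed.

**Step 2: a lower bound on $Z$.** Let $\mathcal A_m$ consist of the $y$ such that $\imath(x_m,y)\in[\gamma-w,\gamma+w)$ and, for every $s$, the number of flips in state $s$ is within $n^{2/3}$ of $n_sp_s$. Put
$$P_0=\frac{2w\varphi(\zeta)}\sigma,\qquad F=\frac1{MP_0}\sum_m\lambda_m\mathbf 1_{\mathcal A_m}.$$
By Lemma 5, $\mathbb P[\mathcal S]\sim P_0$.

For $0\le\tau\le A/\sigma$, let $p_s(\tau)=1/(1+e^{(1+\tau)\ell_s})$. Fix $m$, and let $Y_{A/\sigma}$ be $x_m$ with independent flips of probabilities $p_s(A/\sigma)$. As $\tau$ *decreases*, flip each bit independently at rate
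$$\alpha_s(\tau)=\frac{\ell_s\,p(1-p)}{1-2p},\qquad p=p_s(\tau).$$
Since $-p_s'(\tau)=\alpha_s(\tau)(1-2p_s(\tau))$, each $Y_\tau$ has flip probabilities $p_s(\tau)$.

The kernel $T_\tau$ from $Y_\tau$ to $Y_0$ is symmetric and does not depend on $m$. It is the average of $E_{S_\tau}$, where $S_\tau$ contains each position of state $s$ independently with probability
$$\frac{p_s-p_s(\tau)}{\frac12-p_s(\tau)}\asymp\tau.$$

The density of $Y_\tau$ is $\lambda_m\exp(\tau(\imath-\mu)-\tau^2\sigma^2/2+O(n\tau^3))$. On $\mathcal A_m$, with $\tau=a/\sigma$, this equals $(1+o(1))\lambda_m\varphi(\zeta-a)/\varphi(\zeta)$. By the symmetry of $T_\tau$ and Bayes' rule, for every $y$,
$$\varphi(\zeta-a)\,T_{a/\sigma}(\lambda_m\mathbf 1_{\mathcal A_m})(y)=(1+o(1))\,\varphi(\zeta)\lambda_m(y)\,\mathbb P[Y_{a/\sigma}\in\mathcal A_m\mid Y_0=y].\tag{13}$$

We claim that, uniformly in $y$,
$$\sigma^2\int_0^{A/\sigma}\mathbb P[Y_\tau\in\mathcal A_m\mid Y_0=y]\,d\tau\le(2+o(1))\,w.\tag{14}$$

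To prove this, run the process in increasing $\tau$. Its coordinates are independent Markov chains. A wrong bit is corrected at rate $\alpha_s(1-p)/p$, and a correct bit is corrupted at rate $\alpha_sp/(1-p)$. The number of jumps is dominated by a Poisson variable of mean $O(\sqrt n)$. It is therefore below $n^{2/3}$ except with probability $e^{-cn^{2/3}}$.

This proves (14) unless all flip counts of $y$ are within $2n^{2/3}$ of $n_sp_s$. In that remaining case the counts stay within $3n^{2/3}$ of $n_sp_s$, except with the same small probability. At such points the drift of $\imath(x_m,Y_\tau)$ is
$$\sum_sn_s\ell_s^2p_s(1-p_s)+O(n^{2/3})=(1+o(1))\sigma^2.$$

Let $\chi$ be a function with
$$\chi'(u)=\exp\big(-\operatorname{dist}(u,[\gamma-w,\gamma+w])/\sqrt w\big).$$
Its total increase is $2w+2\sqrt w$. For bounded $j$ we have $\chi(u+j)-\chi(u)=\chi'(u)(j+O(w^{-1/2}))$. The total jump rate is $O(n)$, so at these points the drift of $\chi(\imath)$ is $(1+o(1))\sigma^2\chi'(\imath)$. At all other points it is $O(n)$. Since $\chi'\ge0$, and $\chi'(\imath)=1$ on $\mathcal A_m$, Dynkin's formula gives (14).

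Next suppose that $y\in\mathcal A_m$ and $1/A\le a\le A$. Given $Y_0=y$, the increment $\imath(x_m,Y_{a/\sigma})-\imath(x_m,y)$ is a sum of independent bounded variables. It has mean $(1+o(1))a\sigma$ and variance $O(\sqrt n)$. By Bernstein's inequality, the probability in (13) is at most $e^{-c\sqrt n}$. Moreover $\lambda_m(y)/(MP_0)\le e^{o(\sqrt n)}$, because $\log(1/\eta)=o(\sqrt n)$.

Now draw $a\in[1/A,A]$ with density $\varphi(\zeta-a)/\psi(\zeta)$, and then draw $S=S_{a/\sigma}$, independently of $(m,Y)$. Integrate (13) over $a$ and sum over messages. Use (14) for the messages $m'\ne m$, and the preceding paragraph for $m$ itself. On the event $Y\in\mathcal A_m$ this gives
$$(1+o(1))\,Z\ge\psi(\zeta)\,\mathbb E_S\big[(E_SF)(Y)\big]-e^{-c\sqrt n},\tag{15}$$
where $\mathbb E_S$ averages over the random set $S$.

**Step 3: estimating (12).** Let $h(u)=(1-e^{-u})_+$ and $R=1/(E_SF)(Y)$. The function $Z\mapsto(1-Ze^{\theta-\imath})_+$ is convex and nonincreasing. By (15), on the event $Y\in\mathcal A_m$ and up to a negligible error,
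$$(1-Ze^{\theta-\imath})_+\le\mathbb E_S\,h(\imath-\gamma+u_0+o(1)),\qquad u_0=c_A-\log\psi(\zeta)+\log(R+\delta).$$

Except with negligible probability, $S$ contains between $c\sqrt n$ and $K\sqrt n$ positions of each state. Fix such an $S$. Then $R$ depends only on $\omega=(m,Y_{S^c})$. Since $E_S$ is a conditional expectation,
$$\mathbb E\big[R\,\mathbf 1\{Y\in\mathcal A_m\}\big]=P_0\,\mathbb E_{\rm unif}\Big[\frac F{E_SF}\,\mathbf 1\{E_SF>0\}\Big]\le P_0.\tag{16}$$

Let $\mathcal G$ be the event, determined by $\omega$, that both of the following hold:

- the flip counts outside $S$ are within $n^{2/3}/2$ of their means;
- $|\mathbb E[\imath\mid\omega]-\gamma|\le n^{1/4}\log n$.

Then $\mathcal S\cap\mathcal G$ implies $Y\in\mathcal A_m$. By Hoeffding's inequality, $\mathbb P[\mathcal S\setminus\mathcal G]$ is negligible.

For $\omega\in\mathcal G$, apply Lemma 5 to the positions in $S$. Their variance is of order $\sqrt n$, and $wn^{-1/4}\log n\to0$. So, conditionally on $\omega$ and $\mathcal S$, each of the $2w/\delta$ consecutive intervals of length $\delta$ in $[\gamma-w,\gamma+w)$ has probability $(1+o(1))\delta/(2w)$.

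The function $h$ is nondecreasing, and for $b\ge-w$ it satisfies
$$\int_{-w}^w\big(h(u+b)-\mathbf 1\{u\ge0\}\big)du\le b-1+e^{-w-b},\qquad\int_{\mathbb R}\big|h(u+b)-\mathbf 1\{u\ge0\}\big|du\le1+|b|.$$
Take $b=u_0+2\delta$, which is bounded below by a constant. We obtain
$$\mathbb E\big[h(\imath-\gamma+u_0+o(1))-\mathbf 1\{\imath\ge\gamma\}\mid\omega,\mathcal S\big]\le\frac{u_0+2\delta-1+o(1)(1+|u_0|)}{2w}.$$

We integrate this over $\mathcal S\cap\mathcal G$, an event of probability $(1+o(1))P_0$ up to a negligible term. Use (16), together with $\log(R+\delta)\le R-1+\delta$ and $|u_0|\le K(1+\zeta^2+R)$. Given the states, the expectation in (12) is then at most
$$\frac{\varphi(\zeta)}\sigma\Big(c_A-\log\psi(\zeta)-1+3\delta+o(1)(1+\zeta^2)\Big)$$
plus a negligible term.

**Step 4: averaging over the states.** By (10), the terms $c_A$ and $\log\psi(\zeta)$ cancel on averaging. So (12) becomes
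$$e^{\gamma-c_A}\eta/M\ge f\,(1-3\delta-o(1)).$$
Let $n\to\infty$, then $\delta\downarrow0$, then $A\to\infty$. Since $\psi\uparrow\Phi$, monotone convergence gives $c_A\uparrow c_*$. Hence $M\le(1+o(1))\,\eta e^{\gamma-c_*}/f$. ∎

## 6. Scope

Some hypothesis is needed in Theorem 1, and for binary-input channels (H) is also necessary. For these channels the zero-undetected-error capacity equals $C(\overline W)$, by a theorem of Pinsker and Sheverdyaev (see [13, §II]). If (H) fails, then $\log M^*(n,1,\varepsilon,\eta)\ge nC-o(n)$ for every $\eta$. This contradicts the expansion at $\eta=e^{-\delta n}$ for small $\delta>0$.

Three questions are not settled here:

- the tradeoff for channels with larger input alphabets that violate (H);
- the exact constant term for lattice channels such as the binary symmetric channel, where Theorem 1 gives the code size up to a bounded factor for fixed $\varepsilon$ and $\log(1/\eta)=O(\sqrt n)$;
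- the coefficient of $(C-R)^2$ in $E_f(R)$.
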